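\documentclass{IEEEcsmag}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{nameref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Popt}{P^{*}_{\mathrm{break}}}

\begin{document}

\title{Optimal Distance-Security-Rate Tradeoffs for Repeaterless QKD Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Long-distance Quantum Key Distribution (QKD) depends on relays. Overlapping links that span up to $t$ hops let a key survive the compromise of some relays, but XOR forwarding on such a network runs at the rate of its slowest link. We give an explicit linear forwarding scheme for every feasible key rate, together with a converse for all classical processing of the link keys. For a line of $m$ relays, each hacked independently with probability $p$, the smallest possible break probability is $\min\{1,p^{a}+mp^{b}\}$ up to factors that depend only on $t$. The exponents $a\le b$ follow directly from the link rates and the target rate. For equal link rates and large $t$, the key rate can be raised by a factor approaching $(1-p)t$ while the range stays at $p^{-t(1-o(1))}$ hops. Both the factor and the range exponent are optimal.
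\end{abstract}

\maketitle

\chapteri{Q}uantum Key Distribution (QKD) produces keys whose secrecy does not rest on computational hardness. Fiber loss limits the length of a single link, even for Twin Field QKD (TF-QKD) \cite{tf}. Without quantum repeaters, long connections are therefore assembled from relays, and in a conventional chain every relay learns the key.

Chaudhary et al.\ \cite{source} reduce this exposure with TF-QKD links between nodes up to $t$ hops apart. Each node XORs all of its link keys into a forwarded message. For $m$ relays, each hacked with probability $p$, they bound the break probability by $p^t2^{mh(t/m)}$, where $h$ is the binary entropy. The key rate is that of the longest link. This operating point is well understood. XOR forwarding is secure exactly when an uncompromised path remains \cite{mizuki,zhou}, and Ando et al.\ \cite{ando} treat one-symbol keys over any finite field. On a line with all links of up to $t$ hops, such a path is missing with probability about $mp^t$ for small $p$ \cite{gaidash}.

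Less is known at higher rates. Secret sharing over disjoint paths \cite{ddwy,salvail} and schemes built from regenerating codes \cite{shah,sayyari} bound the total number of hacked paths or nodes. On a long line that number grows with the distance. Resharing protocols \cite{beals,clermont} need only a local bound, but these works concern networks arranged in clusters or layers and do not determine the best rate. For an unknown set of compromised links, even the cut-set bound of secure network coding is unattainable in general \cite{cui}.

We determine the tradeoff on the line at every rate. Let a link of $\ell$ hops have rate $r_\ell$, nonincreasing in $\ell$, and define the \textit{access rate} and the \textit{backbone rate}
\begin{equation}
A(a)=\sum_{\ell=a}^{t} r_\ell,\qquad
B(b)=\sum_{\ell=b}^{t}(\ell-b+1)\,r_\ell .
\label{eq_AB}
\end{equation}
For a target rate $R$, take the largest $a$ and $b$ with $A(a)\ge R$ and $B(b)\ge R$. We prove that the optimal break probability is of order $\min\{1,p^a+mp^b\}$. Distance thus enters only through the larger exponent $b$. With $t=20$, equal link rates and ten times the key rate of \cite{source}, the optimum for small $p$ is of order $p^{11}+mp^{17}$. Ramp secret sharing \cite{ramp} at that rate gives order $(mp)^{11}$ over disjoint paths, and $mp^{11}$ with resharing at every relay. To our knowledge, neither this characterization nor a scheme attaining it was known.

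Section \nameref{sec_net} sets up the model and the coding idea, and section \nameref{sec_gen} gives the full construction. The proofs and their consequences are in section \nameref{sec_sec}. Section \nameref{sec_con} lists what remains open.

\section{QKD NETWORK}
\label{sec_net}

Alice is $N_0$, Bob is $N_{m+1}$, and $N_1,\dots,N_m$ are relays. Throughout, $t\ge2$ and $m\ge4t$. Two nodes $N_i,N_j$ share a QKD link whenever its \textit{span} $\ell=|i-j|$ is between $1$ and $t$. This is the line network of \cite{source} together with the ordinary links between adjacent relays. We treat the omission of those links later.

Let $\F$ be a field whose size $q>t$ is a power of two, so that addition is XOR. In one round, a link of span $\ell$ gives its two ends $r_\ell$ symbols of $\F$, where
\[
r_1\ge r_2\ge\dots\ge r_t\ge1,\qquad r_{t+1}=0 .
\]
Link keys are modeled as ideal: all symbols are uniform, independent, and known only to the ends of their link. In particular, the measurement station of a TF-QKD link learns nothing. The goal is an end-to-end key of $R$ symbols per round.

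\subsection{Key forwarding with labels}

Each link symbol $K_e\in\F$ receives a fixed public \textit{label} $g_e\in\F^R$. The protocol is the following.
\begin{enumerate}
\item Every node $N_i$ computes $S_i=\sum_{e\text{ at }i}g_eK_e$, summing over the symbols that it holds.
\item Alice draws a uniform $X\in\F^R$ and sends $M_0=X+S_0$ to $N_1$.
\item Relay $N_i$ sends $M_i=M_{i-1}+S_i$ to $N_{i+1}$.
\item Bob outputs $M_m+S_{m+1}$.
\end{enumerate}
Every term $g_eK_e$ is added twice, so Bob obtains $X$. The messages are public and as long as the key. XOR forwarding is the case $R=1$, $g_e=1$. Linear relay protocols can generally be brought into such a form \cite{ando}, and our contribution lies in the choice of labels.

\subsection{Rate enhancement}

Suppose for the moment that all $r_\ell=1$. The message $M_c$ is $X$ masked by the links that pass from $\{0,\dots,c\}$ to $\{c+1,\dots,m+1\}$. Let a block of $b-1$ relays in the interior be hacked, and put $\beta=t-b+1$. A window of $t$ relays around the block has only $\beta$ honest members, but $\beta(\beta+1)/2$ links jump over the block. We want each of these links to hide one key symbol, wherever the block lies.

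For $y,z\in\F^{n}$, the exterior product $y\wedge z\in\F^{n(n-1)/2}$ has the entries
\[
(y\wedge z)_{uv}=y_uz_v+y_vz_u,\qquad u<v .
\]
It is bilinear, with $y\wedge y=0$ and $y\wedge z=z\wedge y$. For any basis of $\F^n$, the products of two distinct basis vectors span $\F^{n(n-1)/2}$.

Assign points $x_i\in\F$ to the integers $i$ by cycling through $t+1$ distinct field elements, and let
\[
v_i^{(n)}=(1,x_i,\dots,x_i^{n-1}).
\]
By the Vandermonde determinant, any $n$ of these vectors with indices among $t+1$ consecutive integers form a basis of $\F^n$. We call this the \textit{basis property}.

In the interior of the line, link $(i,j)$ gets the label $v_i^{(\beta+1)}\wedge v_j^{(\beta+1)}$. For example, $t=3$ and $b=2$ give
\[
g_{ij}=\big(x_i+x_j,\; x_i^2+x_j^2,\; x_ix_j(x_i+x_j)\big)
\]
over the field with four elements. These labels carry three key symbols through the interior even if every third relay is hacked.

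The idea is borrowed from the statics of frameworks, where the force along a bar is the exterior product of its end points \cite{crapo}. Relays act as joints and links as bars. Lemmas \ref{lem_backbone} and \ref{lem_span} are finite-field analogues of the classical argument that a framework in $\beta$ dimensions stays rigid when a new joint is attached by $\beta$ bars. The number $\beta(\beta+1)/2$ also occurs as a secrecy capacity of regenerating codes \cite{pawar,shah}, where the total number of observed nodes is bounded.

\section{GENERALIZED NETWORK}
\label{sec_gen}

The full construction must handle unequal link rates. It must also connect the interior to Alice and Bob, who have only $t$ links each. Fix $a,b\in\{1,\dots,t\}$ and $R\le\min\{A(a),B(b)\}$.

\begin{enumerate}
\item \textbf{Layers.} A layer of \textit{reach} $k$ consists of one symbol from every link of span at most $k$. Split the link keys into $r_k-r_{k+1}$ layers of reach $k$, for $k=1,\dots,t$. This uses $\sum_{k\ge\ell}(r_k-r_{k+1})=r_\ell$ symbols of a link of span $\ell$.

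\item \textbf{Spaces.} For a layer of reach $k$, put
\begin{align*}
\alpha&=k-a+1, & u_i&=v_i^{(\alpha)},\\
\beta&=k-b+1, & w_i&=v_i^{(\beta+1)}.
\end{align*}
Its access space is $\F^{\alpha}$ and its backbone space is $\F^{\beta(\beta+1)/2}$. If $k<a$ (or $k<b$), the access (or backbone) space and the corresponding labels are zero. Let $U$ and $W$ be the direct sums of these spaces over all layers. We regard $u_i$ and $w_i\wedge w_j$ as elements of their own layer's summand. Exchanging the order of summation gives
\begin{align*}
\dim U&=\sum_{k\ge a}(r_k-r_{k+1})\sum_{\ell=a}^k 1=A(a),\\
\dim W&=\sum_{k\ge b}(r_k-r_{k+1})\sum_{\ell=b}^k(\ell-b+1)=B(b).
\end{align*}
Hence there are surjective linear maps $\sigma:U\to\F^R$ and $\pi:W\to\F^R$. Keeping the first $R$ coordinates will do.

\item \textbf{Access labels.} Consider the symbol of a layer of reach $k$ on a link $(i,j)$ with $i<j$. Near Alice, where $j\le2t$, its label is
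\[
\begin{cases}
\sigma(u_j)&\text{if } i=0,\\
\sigma(u_i)&\text{if } j>k,\\
0&\text{otherwise.}
\end{cases}
\]
Near Bob, where $i>m-2t$, the rule is mirrored. The label is $\sigma(u_i)$ if $j=m+1$, it is $\sigma(u_j)$ if $i\le m-k$, and it is $0$ otherwise.

\item \textbf{Backbone labels.} On the remaining links, where $j>2t$ and $i\le m-2t$, the label is $\pi(w_i\wedge w_j)$.
\end{enumerate}

The construction is deterministic, and the field does not grow with $m$. Eight field elements suffice for $t\le7$.

\section{SECURITY ANALYSIS}
\label{sec_sec}

We compare the scheme with all protocols that process the link keys classically. Such a protocol may use finite private randomness and any fixed number of rounds of authenticated public discussion. Alice and Bob then output $X_A,X_B\in\F^R$.

The hacked relays form a coalition $\cC\subseteq\{1,\dots,m\}$, which is unknown to the protocol. All other nodes are \textit{honest}. The coalition follows the protocol, and its view $V$ consists of the public messages and its members' keys and randomness. Let $\varepsilon(\cC)$ be the total variation distance between $(X_A,X_B,V)$ and $(Y,Y,V)$, where $Y\in\F^R$ is uniform and independent of $V$. We say that $\cC$ \textit{breaks} the protocol if $\varepsilon(\cC)\ge1/2$. We start from the baseline attack model of \cite{source}.

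\begin{assumption}\label{ass}
Each relay belongs to $\cC$ with probability $p\in(0,1)$, independently of the others.
\end{assumption}

Let $\Popt$ be the minimum, over all protocols with key length $R$, of the probability that $\cC$ breaks the protocol.

\begin{theorem}\label{thm_main}
Let $1\le R\le A(1)$, and let $a$ and $b$ be the largest integers in $\{1,\dots,t\}$ with $A(a)\ge R$ and $B(b)\ge R$. Put $\mu=(m-b+1)(1-p)p^b$. Under Assumption \ref{ass},
\begin{align}
\Popt&\le 4t\binom{t-1}{a-1}p^a+m\binom{t-1}{b-1}p^b,\label{eq_up}\\
\Popt&\ge\max\Big\{p^a,\frac{\mu}{1+\mu}\Big\}.\label{eq_low}
\end{align}
The first term in \eqref{eq_up} can be dropped if $a=b$. In particular,
\[
\Popt=\Theta\big(\min\{1,\;p^a+mp^b\}\big),
\]
with constants that depend only on $t$. If $R>A(1)$, then $\Popt=1$.
\end{theorem}

For our scheme, \eqref{eq_up} bounds even the probability that $\varepsilon(\cC)>0$. The theorem therefore holds with any positive threshold below $1/2$ as well.

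\subsection*{Secrecy of the Forwarded Key}

Call a coalition \textit{$(a,b)$-sparse} if
\begin{itemize}
\item any $t$ consecutive relays include at most $b-1$ of its members, and
\item any $t$ consecutive relays within the first $2t$, or within the last $2t$, include at most $a-1$ of its members.
\end{itemize}
For $b\ge2$, such a coalition may contain a constant fraction of all relays.

\begin{theorem}\label{thm_secret}
For any $a,b$ and $R\le\min\{A(a),B(b)\}$, the scheme of section \nameref{sec_gen} has $\varepsilon(\cC)=0$ for every $(a,b)$-sparse coalition $\cC$.
\end{theorem}

Fix such a coalition. A \textit{shift} $f$ assigns a value $f_e\in\F$ to each link symbol, with $f_e=0$ unless both ends of the link are honest. Adding $f$ to the link keys changes $S_i$ by $\partial_if=\sum_{e\text{ at }i}g_ef_e$. For distinct honest nodes $i,j$, let $T(i,j)$ be the set of $y\in\F^R$ for which some shift has $\partial_if=\partial_jf=y$ and $\partial_lf=0$ at all other nodes $l$.

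The set $T(i,j)$ is a subspace. It contains the label of every symbol on the link $(i,j)$, as one sees by shifting that symbol alone. Adding two shifts shows, for distinct honest $i,j,l$, that
\begin{equation}
T(i,j)\cap T(j,l)\subseteq T(i,l).
\label{eq_trans}
\end{equation}

\begin{lemma}\label{lem_shift}
If $T(0,m+1)=\F^R$, then $X$ is independent of
\[
Z=(X+S_0,\;S_1,\dots,S_m,\;\text{keys held by }\cC).
\]
\end{lemma}
\begin{proof}
Write $Z=Z(X,K)$, where $K$ lists all link symbols. Given $x,x'\in\F^R$, take a shift $f$ that witnesses $x+x'\in T(0,m+1)$. Then $Z(x,K)=Z(x',K+f)$. Since $K$ and $K+f$ are both uniform, $Z$ has the same distribution given $X=x$ as given $X=x'$.
\end{proof}

\begin{lemma}\label{lem_access}
For honest $j$, we have $T(0,j)=\F^R$ if $t<j\le2t$, and $T(j,m+1)=\F^R$ if $m-2t<j\le m-t$.
\end{lemma}
\begin{proof}
Fix a layer of reach $k\ge a$. We show by induction over the honest relays $j\le2t$ that $\sigma(u_j)\in T(0,j)$, and that $\sigma(\F^\alpha)\subseteq T(0,j)$ when $j>k$.

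If $j\le k$, then $\sigma(u_j)$ is a label on the link $(0,j)$. If $j>k$, at least $k-(a-1)=\alpha$ of the relays $j-k,\dots,j-1$ are honest. For each such $i$, the vector $\sigma(u_i)$ lies in $T(0,i)$ by induction and is a label on $(i,j)$. By \eqref{eq_trans} it lies in $T(0,j)$. These $u_i$ span $\F^\alpha$ by the basis property, which completes the induction.

If $j>t$, then $j>k$ for every layer. Summing over the layers gives $T(0,j)\supseteq\sigma(U)=\F^R$. The argument near Bob is the mirror image.
\end{proof}

\begin{lemma}\label{lem_backbone}
For every layer of reach $k\ge b$ and every honest $j$ with $2t<j\le m-t$,
\[
\pi(w_j\wedge z)\in T(j,m+1)\quad\text{for all }z\in\F^{\beta+1}.
\]
\end{lemma}
\begin{proof}
We use downward induction on $j$. Lemma \ref{lem_access} covers $j>m-2t$. Let $j\le m-2t$, and choose $\beta$ honest relays $l$ among $j+1,\dots,j+k$. All of them satisfy $l\le m-t$. The vector $\pi(w_j\wedge w_l)$ is a backbone label on $(j,l)$, and it lies in $T(l,m+1)$ by induction. Hence it lies in $T(j,m+1)$. The $\beta$ vectors $w_l$ form a basis together with $w_j$, and $w_j\wedge w_j=0$. The claim follows by linearity.
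\end{proof}

\begin{lemma}\label{lem_span}
The backbone space of a layer of reach $k\ge b$ is spanned by the products $w_i\wedge w_j$ with $i,j$ honest, $i\le2t<j$ and $j-i\le k$.
\end{lemma}
\begin{proof}
Let a linear functional $\lambda$ vanish on all these products. We must show that $\lambda=0$. Let $i_1>\dots>i_\beta$ be the largest honest indices not exceeding $2t$. By sparsity they exist and exceed $2t-k$. We claim that, for $s=1,\dots,\beta$,
\begin{equation}
\lambda(w_{i_s}\wedge z)=0\quad\text{for all }z\in\F^{\beta+1}.
\label{eq_rad}
\end{equation}
Assume this for all smaller $s$, and choose $\beta$ honest indices $l$ among $i_s+1,\dots,i_s+k$. If $l>2t$, then $\lambda(w_{i_s}\wedge w_l)=0$ by the choice of $\lambda$. Otherwise $l\in\{i_1,\dots,i_{s-1}\}$, and the same equation holds by induction. The $w_l$ form a basis together with $w_{i_s}$, so \eqref{eq_rad} follows.

Extend the independent vectors $w_{i_1},\dots,w_{i_\beta}$ to a basis by one further vector. Every product of two distinct basis vectors has some $w_{i_s}$ as a factor. Thus $\lambda=0$.
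\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_secret}]
A pair $(i,j)$ as in Lemma \ref{lem_span} is a backbone link with $t<i\le2t<j\le3t\le m-t$. Its label $\pi(w_i\wedge w_j)$ lies in $T(i,j)$. It also lies in $T(0,i)$ by Lemma \ref{lem_access}, and in $T(j,m+1)$ by Lemma \ref{lem_backbone}. By \eqref{eq_trans} it lies in $T(0,m+1)$. Applying Lemma \ref{lem_span} to every layer gives $T(0,m+1)\supseteq\pi(W)=\F^R$.

The coalition's view is a function of $Z$, so it is independent of $X$ by Lemma \ref{lem_shift}. Both users output the uniform vector $X$, and hence $\varepsilon(\cC)=0$.
\end{proof}

\subsection*{Limits on Arbitrary Protocols}

The converse uses a one-shot form of the standard cut bound for key agreement \cite{cn}. The comparison with a conditionally independent distribution follows Tyagi and Watanabe \cite{tw}.

\begin{lemma}\label{lem_cut}
For any coalition $\cC$, split the honest nodes into two groups that separate Alice from Bob. If the links between the groups carry $c$ symbols in total, then every protocol has
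\[
\varepsilon(\cC)\ge1-q^{(c-R)/2}.
\]
In particular, $\cC$ breaks every protocol if $c<R$.
\end{lemma}
\begin{proof}
Let $P$ be the distribution of $(X_A,X_B,V)$. Let $Q$ be its distribution when the two groups receive independent copies of the $c$ symbols, with the protocol extended arbitrarily to inputs that cannot otherwise occur. The copies agree with probability $q^{-c}$, and conditioned on that event the run is a real one. Hence $P\le q^cQ$ pointwise.

Under $Q$, the initial data of the two groups are independent given the coalition's data. Each message is a function of its sender's data and earlier messages. Fixing the transcript therefore imposes separate conditions on the two groups. It follows that $X_A$ and $X_B$ are independent under $Q$ given $V=v$, with distributions $Q_A^v$ and $Q_B^v$, say.

The ideal distribution $I$ gives mass $q^{-R}P(v)$ to each point $(x,x,v)$. Thus
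\begin{align*}
1-\varepsilon(\cC)&=\sum\min\{P,I\}\le\sum\sqrt{q^cQI}\\
&=q^{\frac{c-R}{2}}\sum_v\sqrt{P(v)Q(v)}\sum_x\sqrt{Q_A^v(x)Q_B^v(x)}\\
&\le q^{\frac{c-R}{2}},
\end{align*}
by two applications of the Cauchy--Schwarz inequality. The last claim uses $q\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Suppose that $\cC$ is not $(a,b)$-sparse. If the first condition fails, some hacked relay has $b-1$ further hacked relays among its next $t-1$ positions. If the second fails, one of the $4t$ end relays is hacked and has $a-1$ further hacked relays among its next $t-1$ positions. A union bound and Theorem \ref{thm_secret} give \eqref{eq_up}. For $a=b$, the second condition follows from the first.

For the converse, put $A(t+1)=B(t+1)=0$. If $\cC$ contains $1,\dots,a$, take Alice alone as one group. Then $c\le A(a+1)<R$, which gives $\Popt\ge p^a$. The same split shows that $\Popt=1$ for $R>A(1)$.

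If $\cC$ contains a block of $b$ consecutive relays, split the honest nodes at that block. A link over the block has span $\ell>b$, and there are at most $\ell-b$ such links of each span. Hence $c\le B(b+1)<R$, and $\cC$ breaks every protocol.

For $1\le i\le m-b+1$, let $E_i$ be the event that $i,\dots,i+b-1$ are hacked and $i-1$ is honest. Two such events are disjoint if their indices differ by at most $b$, and independent otherwise. The number $J$ of events that occur has mean $\nu\ge\mu$ and satisfies $\mathbb{E}J^2\le\nu+\nu^2$. Therefore
\[
\Pr[J>0]\ge\frac{\nu^2}{\mathbb{E}J^2}\ge\frac{\nu}{1+\nu}\ge\frac{\mu}{1+\mu},
\]
which proves \eqref{eq_low}. The order statement follows because $\mu\ge\frac38mp^b$ for $p\le1/2$, and $p^a\ge2^{-t}$ otherwise.
\end{proof}

\subsection*{Range and Key Rate}

XOR forwarding consumes $r$ symbols from every link to deliver $r$ key symbols. The same key material supports a much longer key at the same range exponent.

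\begin{corollary}\label{cor_range}
Let all $r_\ell=r$. Fix $p,\delta,\rho\in(0,1)$, put $R=\lceil\rho t\rceil r$, and let $t\to\infty$. If $\rho<1-p$, the largest $m$ with $\Popt\le\delta$ is
\[
m^*=p^{-t+O(\sqrt t\log t)}.
\]
If $\rho>1-p$, then $\Popt\to1$ uniformly in $m$.
\end{corollary}
\begin{proof}
Here $a=t-\lceil\rho t\rceil+1\ge(1-\rho)t$. Also $b=t-d+1$, where $d=O(\sqrt t)$ is the least positive integer with $d(d+1)/2\ge\lceil\rho t\rceil$.

Let $\rho<1-p$. By Hoeffding's inequality for the $2(t+1)$ end windows, the second sparsity condition fails with probability at most $2(t+1)e^{-2t(1-\rho-p)^2}$, which tends to zero. The first fails with probability at most $m\,t^{d-1}p^{t-d+1}$. So $m=\lfloor\frac\delta2p^{-t}(p/t)^{d-1}\rfloor$ is feasible for large $t$. Conversely, $\Popt\le\delta$ and \eqref{eq_low} force $\mu\le\delta/(1-\delta)$, so $m=O(p^{-t})$.

If $\rho>1-p$, then with probability tending to one Alice has fewer than $\rho t$ honest neighbors. Lemma \ref{lem_cut} then applies with Alice alone as one group.
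\end{proof}

The gain in range comes from the exterior products. Using the access labels $\sigma(u_i)$ throughout the interior would amount to ramp secret sharing with resharing at every relay. With equal rates and $R=A(a)$, suppose that $a$ of the relays $c-t+1,\dots,c$ are hacked. The unknown part of the mask on $M_c$ then lies in a subspace of dimension at most $(t-a)r<R$, so part of $X$ leaks. For fixed $t$ and small $p$, that scheme reaches order $p^{-a}$ hops, whereas ours reaches order $p^{-b}$. At $\rho=1/2$, we have $a\approx t/2$ and $b\approx t-\sqrt t$.

\subsection*{Topological Considerations}

\textbf{Extended access.} The term $p^a$ arises because each user has only $t$ links. Give Alice $t-j+1$ parallel links to $N_j$, operated at the rates $r_j,\dots,r_t$, for $j=1,\dots,t$, and equip Bob likewise. This adds $t(t-1)$ links regardless of $m$. No fiber segment carries more channels than an interior one already does.

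\begin{corollary}\label{cor_ext}
With extended access, let $1\le R\le B(1)$, and define $b$ and $\mu$ as in Theorem \ref{thm_main}. Then
\[
\frac{\mu}{1+\mu}\le\Popt\le m\binom{t-1}{b-1}p^b .
\]
\end{corollary}
\begin{proof}
Alice plays honest nodes with indices $1-t,\dots,0$, and Bob plays honest nodes $m+1,\dots,m+t$. The parallel links supply exactly the keys between these nodes and the relays. Use backbone labels on all links, and suppose that the first sparsity condition holds.

The induction of Lemma \ref{lem_backbone} now covers all honest relays, because a label on $(j,l)$ with $l>m$ lies in $T(j,m+1)$ directly. The proof of Lemma \ref{lem_span} holds with $0$ in place of $2t$. The resulting spanning labels lie in $T(0,j)\cap T(j,m+1)$, so $T(0,m+1)=\F^R$. At most $B(b+1)$ symbols still pass over a block of $b$ relays. Both probability estimates then follow as in Theorem \ref{thm_main}.
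\end{proof}

\textbf{No links between adjacent relays.} The network of \cite{source} omits these links, which can admit non-consecutive attacks. For $t=2$, the relays $N_1$ and $N_4$ already separate Alice from Bob. On that network, for $a,b\ge2$, our labels are secure against all $(a-1,b-1)$-sparse coalitions. Indeed, each choice of honest relays among $k$ predecessors or successors in Lemmas \ref{lem_access}--\ref{lem_span} then has one spare candidate, so the immediate neighbor can be avoided. Thus \eqref{eq_up} holds with $a-1$ and $b-1$. Removing links preserves the converse, so Corollary \ref{cor_range} holds unchanged on exactly the links of \cite{source}.

\textbf{Disjoint paths.} Keys from several disjoint lines can be XORed as in \cite{source}. The result is secret if the coalition is sparse on at least one line, so the upper bounds multiply. We do not claim that this is optimal.

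\textbf{Practical parameters.} Table \ref{tab} evaluates \eqref{eq_AB} with the link rates reported in \cite{source}. At 80~km spacing, $r_4=480$~bits/s. At 60~km, $r_4=3042$~bits/s and $r_6=190$~bits/s. Their rule for asymmetric links gives $r_3=r_4$ and $r_5=r_6$.

At $b=t$ the rates coincide, and Theorem \ref{thm_main} shows that no protocol can exceed them with that exponent. For $b=t-1$, the rate doubles on the given network and triples with extended access. XOR forwarding reaches a given $b<t$ with fewer links and a smaller constant in the break probability, but at the lower rate $r_b$. The gains here are moderate because the link rates fall steeply at these spacings. They grow as the rates become more nearly equal.

\begin{table*}[t]
\centering
\caption{Key rates in bits/s at break probability of order $mp^b$, for $m=32$ and $p=10^{-3}$. XOR forwarding uses the links of span at most $b$. The last column applies to both versions of our scheme, with $a=b$ in the first.}
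\label{tab}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
\textbf{Spacing} & $t$ & $b$ & \textbf{XOR}, $r_b$ & \textbf{This work}, $A(b)$ & \textbf{Extended access}, $B(b)$ & $m\binom{t-1}{b-1}p^b$\\
\hline
80 km & 4 & 4 & 480 & 480 & 480 & $3.2\times10^{-11}$\\
80 km & 4 & 3 & 480 & 960 & 1440 & $9.6\times10^{-8}$\\
60 km & 6 & 6 & 190 & 190 & 190 & $3.2\times10^{-17}$\\
60 km & 6 & 5 & 190 & 380 & 570 & $1.6\times10^{-13}$\\
60 km & 6 & 4 & 3042 & 3422 & 3992 & $3.2\times10^{-10}$\\
60 km & 6 & 3 & 3042 & 6464 & 10456 & $3.2\times10^{-7}$\\
\hline
\end{tabular}
\end{table*}

\subsection*{Correlated and Active Attacks}

Theorem \ref{thm_secret} and Lemma \ref{lem_cut} do not use Assumption \ref{ass}. Under any correlated attack, the break probability of our scheme is at most the probability that $\cC$ is not sparse. Against an attacker who chooses a sparse coalition freely, the rate is exactly optimal.

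\begin{corollary}
On the network of section \nameref{sec_net}, let $m\ge5t$ and $1\le a\le b\le t$. The largest $R$ for which some protocol is broken by no $(a,b)$-sparse coalition is $\min\{A(a),B(b)\}$.
\end{corollary}
\begin{proof}
Theorem \ref{thm_secret} attains this value. The coalitions $\{1,\dots,a-1\}$ and $\{2t+1,\dots,2t+b-1\}$ are both sparse. The first leaves $A(a)$ symbols between Alice and the other honest nodes. The second leaves $B(b)$ symbols between the nodes up to $2t$ and the honest nodes beyond. Lemma \ref{lem_cut} gives the converse.
\end{proof}

As with other linear relay protocols \cite{kato}, altering the forwarded messages does not help the attacker learn $X$. An honest relay only adds $S_i$ to what it receives, so the attacker's view can still be computed from $Z$ and its own randomness. Bob then outputs $X+\Delta$ with $\Delta$ independent of $X$. Algebraic manipulation detection codes are designed for such errors, and Robertson et al.\ \cite{amd} apply them to QKD relays.

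\section{CONCLUSIONS}
\label{sec_con}

We have determined how key rate, distance and security trade against each other on a line of overlapping QKD links. The users' own links set a floor of order $p^a$ on the break probability, and the interior contributes order $mp^b$. Exterior-product labels attain both terms with one public message per hop and arithmetic in a small field. For equal link rates and large $t$, they multiply the rate of XOR forwarding by nearly $(1-p)t$ without lowering the range exponent to leading order.

The converse covers classical processing of pairwise keys on a given line. It does not cover quantum repeaters or multipartite quantum protocols, and we have not optimized the placement of links under a hardware budget. The exact dependence of the constants on $t$ is open. So are the optimal tradeoffs for unevenly spaced relays and for several parallel lines.

\def\refname{REFERENCES}
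\end{document}
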